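\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Hom}{Hom}

\title{Host's theorem for random $S$-adic systems}
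\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Host showed that the measurable eigenvalues of a primitive substitution shift are continuous, and he characterised them by coboundaries. This fails for $S$-adic shifts, even linearly recurrent ones. We prove that it holds for almost every directive sequence drawn from a finite set of substitutions under a Bernoulli, Markov or Gibbs measure. Only primitivity and aperiodicity are assumed: the substitutions need not be proper or straight, the matrices may be singular or reducible, and the Lyapunov exponents are arbitrary. We also compute the group of eigenvalues. For an irreducible unimodular system, it is either trivial or generated by the letter frequencies, according to the sign of the second Lyapunov exponent. Under a non-resonance condition, continuity and the formula for the group extend to infinite sets of substitutions. Examples show that this condition cannot be dropped, and that ergodicity of the measure is not enough in the finite case.
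\end{abstract}

\maketitle

\section{Introduction}

On a Rokhlin tower, an eigenfunction is determined by its values on the base. The eigenvalues of a system that comes with a nested sequence of towers are therefore tied to the arithmetic of the heights of these towers. For the $S$-adic shift generated by a \emph{directive sequence} $(\sigma_n)_{n\ge0}$ of substitutions, the heights are the lengths $h_n(a)=|\sigma_0\circ\dots\circ\sigma_{n-1}(a)|$, and one would like to decide whether $e^{2\pi it}$ is an eigenvalue by looking at $th_n(a)$ modulo one.

For a single primitive substitution, Host \cite{Host} solved this problem completely. The number $e^{2\pi it}$ is a measurable eigenvalue if and only if the vectors $th_n$ approach the set of \emph{coboundaries}, and then it is a continuous eigenvalue. Nothing so simple holds for every directive sequence. Bressaud, Durand and Maass \cite{BDM} found a linearly recurrent system with an eigenvalue that is not continuous, and the general criteria \cite{CDHM,BDM,DFM} involve series whose convergence is hard to decide. Berth\'e, Cecchi Bernales and Yassawi \cite{BCY} carried Host's coboundaries over to \emph{finitary} directive sequences, those that use finitely many substitutions. Under straightness assumptions they gave a sufficient condition for continuous eigenvalues and a necessary condition for measurable ones, and they presented this as a step towards a full comparison of the two notions. Continuous eigenvalues have since been characterised in great generality by Berth\'e, Cecchi Bernales and Espinoza \cite{BCE}; see also \cite{Mercat} for morphic shifts. These works do not say how often the two notions differ.

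We show that they almost never do. Take any finite set of substitutions and choose the directive sequence according to a Bernoulli, Markov or Gibbs measure, so that the resulting shift is almost surely primitive and aperiodic. Theorem~\ref{thm:host} states that, almost surely, \emph{every measurable eigenvalue is continuous, and the eigenvalues are exactly the numbers that satisfy Host's condition}. There is no further hypothesis. The case of a single substitution is Host's theorem. In the other cases the typical shift need not be linearly recurrent, and its towers can be arbitrarily unbalanced.

Theorem~\ref{thm:group} then computes the group of eigenvalues in terms of a non-random subspace of an exterior square. It is a random counterpart of the algebraic description in \cite{FMN}. For unimodular substitutions, the eigenvalues are the values, on the vector of letter frequencies, of a fixed lattice of linear forms (Corollary~\ref{cor:unimodular}). Under an irreducibility assumption, an irrational eigenvalue exists if and only if the second Lyapunov exponent is negative (Corollary~\ref{cor:dichotomy}). Thus the $S$-adic Pisot condition is necessary as well as sufficient, and a zero exponent falls on the side of weak mixing.

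Continued fraction algorithms lead to infinite sets of substitutions. Theorem~\ref{thm:infinite} extends the continuity of eigenvalues and the formula for their group to this setting, under a moment condition and a non-resonance condition on the exponents. Theorem~\ref{thm:counter} shows that Host's theorem fails for a certain resonant Bernoulli sequence of binary substitutions, and also for a certain ergodic measure on four substitutions. We illustrate the results with the Brun substitutions as a running example.

The earlier results on typical systems that we know of fall into two groups. When the second exponent is negative and the substitutions are unimodular, a tiling condition yields a toral translation as a model, and hence all the eigenvalues; see \cite{BST23}. When it is positive, Avila and Forni \cite{AF} proved weak mixing for typical interval exchanges by combining Veech's criterion \cite{Veech} with a probabilistic elimination of candidate eigenvalues. Their method has been applied to other families of unimodular substitutions, in the appendix by Hubert and Matheus to \cite{Sol} and in \cite{AAFHS}. It relies on the expansion of an invertible cocycle, and it is designed to show that there are no eigenvalues at all.

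The obstacle, for us as in \cite{AF}, is that a measurable eigenvalue constrains $th_n$ only at those levels where the towers have comparable masses. Between two such levels, $th_n$ may pass from one lattice point to another. Our way around this is to compare different directive sequences. We label an eigenfunction by a local function that approximates it. If two directive sequences agree up to level $n$ and have eigenfunctions with the same label, then the two eigenvalues differ by a small multiple of $1/\max_ah_n(a)$. By L\'evy's zero-one law, a typical sequence has companions with the same label that branch off at every large level, in every prescribed way. The constraints satisfied by the companions can then be transferred to the original sequence, at all levels. The closest idea that we know of is due to Arana-Herrera, Chaika and Forni \cite{ACF}. For translation surfaces, they use geometrically constructed partial rigidity times with bounded ratios to stop an interval of candidate eigenvalues from splitting. Here the companions play the role of these times.

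The paper is organised as follows. Section~\ref{sec:prelim} introduces random $S$-adic systems. Section~\ref{sec:cob} deals with coboundaries and continuous eigenvalues, and Section~\ref{sec:meas} with measurable eigenvalues in the finitary case. The group of eigenvalues is computed in Section~\ref{sec:group}. Section~\ref{sec:infinite} treats infinite sets of substitutions and contains the counterexamples.

\section{Preliminaries}\label{sec:prelim}

We fix notation for $S$-adic shifts in Section~\ref{subsec:sadic} and describe the random model in Section~\ref{subsec:random}.

\subsection{$S$-adic shifts, towers and eigenvalues}\label{subsec:sadic}

Let $\cA$ be an alphabet with $d\ge2$ letters. For a word $w=w_0w_1\cdots$, the column vector $\ab(w)\in\Z^d$ counts the letters of $w$. For a row vector $y$ and a column vector $r$ we write $y(r)=yr$, and $y(w)=y(\ab(w))$. Column vectors carry the $\ell^1$ norm and row vectors the supremum norm. For $x\in\R$, we let $\|x\|$ be the distance from $x$ to $\Z$, and $e(x)=e^{2\pi ix}$. Note that $|e(x)-1|\ge4\|x\|$.

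A \emph{substitution} $\sigma$ maps letters to non-empty words. Its incidence matrix $M_\sigma$ has columns $\ab(\sigma(a))$, and its norm is $N_\sigma=\max_a|\sigma(a)|$. Given a directive sequence $(\sigma_n)_{n\geq 0}$ with matrices $M_n$, put $\sigma_{[n,m)}=\sigma_n\circ\dots\circ\sigma_{m-1}$, with matrix $M_{[n,m)}$. The shift $X^{(n)}\subset\cA^\Z$ consists of the sequences all of whose subwords occur in some $\sigma_{[n,m)}(a)$. The \emph{$S$-adic shift} is $X=X^{(0)}$, with the shift map $T$. The sequence is \emph{primitive} if for each $n$ some $M_{[n,m)}$ is positive. In this case each $X^{(n)}$ is minimal. If moreover a fixed block with positive matrix occurs infinitely often, then each $X^{(n)}$ is uniquely ergodic \cite[Theorem 5.7]{BD}. We write $\mu$ for the invariant measure on $X$.

Put
\[
h_n(a)=|\sigma_{[0,n)}(a)|,\qquad H_n=\max_ah_n(a),\qquad B_n(a)=\sigma_{[0,n)}\bigl(\{x\in X^{(n)}:x_0=a\}\bigr).
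\]
We regard $h_n$ as a row vector, so that $h_{n+1}=h_nM_n$. If the sequence is \emph{recognizable} in the sense of \cite{BSTY}, then the sets $T^jB_n(a)$, with $a\in \cA$ and $0\le j<h_n(a)$, form nested clopen partitions of $X$ into \emph{towers}. The column vector $\mu_n=(\mu(B_n(a)))_a$ is then proportional to the vector of letter frequencies of $X^{(n)}$, and
\begin{equation}\label{eq:mu}
h_n(\mu_n)=1,\qquad \mu_n=M_n\mu_{n+1}.
\end{equation}

We write eigenvalues additively. A real number $t$ is a \emph{measurable} (respectively \emph{continuous}) \emph{eigenvalue} if $f\circ T=e(t)f$ for some measurable (respectively continuous) function $f$ of modulus one. Weak mixing means that all measurable eigenvalues are integers.

\subsection{Random directive sequences}\label{subsec:random}

Consider a strongly connected directed graph with finitely many vertices and at most countably many edges, in which each edge $e$ carries a substitution $\sigma_e$. A finite path $\beta$ defines by composition a substitution $\sigma_\beta$, with matrix $M_\beta$ and norm $N_\beta$. We call $\beta$ \emph{positive} if $M_\beta$ is positive. Let $\Omega$ be the space of infinite paths $\omega=\omega_0\omega_1\cdots$, with shift map $S$, and let $[\beta]$ be the cylinder of paths starting with $\beta$. Each $\omega$ gives a directive sequence $\sigma_n=\sigma_{\omega_n}$ and a shift $X_\omega$. We write $v_n=v_n(\omega)$ for the initial vertex of $\omega_n$.

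\begin{definition}[Random $S$-adic system]\label{def:random}
A \emph{random $S$-adic system} is such a graph, together with an $S$-invariant ergodic probability measure $\PP$ on $\Omega$ with the following properties.
\begin{enumerate}
\item Every edge has positive probability, and there is a constant $C_0$ such that
\[
C_0^{-1}\,\PP[\beta]\,\PP[\beta']\le\PP[\beta\beta']\le C_0\,\PP[\beta]\,\PP[\beta']\quad\text{whenever $\beta\beta'$ is a path.}
\]
\item The function $\log N_{\omega_0}$ is integrable.
\item For almost every $\omega$, the directive sequence is primitive and $X_\omega$ is aperiodic.
\end{enumerate}
The system is \emph{finitary} if the graph has finitely many edges.
\end{definition}

Condition (i) holds for Bernoulli measures, for irreducible finite Markov chains, and for Gibbs measures of H\"older potentials on irreducible shifts of finite type. Let $\PP_v$ be $\PP$ conditioned on starting at $v$. Then (i) says that, given $\omega_{[0,n)}$, the law of $S^n\omega$ lies between two constant multiples of $\PP_{v_n}$. Aperiodicity only excludes finite systems, all of whose eigenvalues are continuous.

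Throughout, $C$ denotes a positive constant that depends only on the random system and may change from line to line.

By (iii), there is a positive path, and no matrix $M_e$ has a zero row. Hence every path that contains a positive path is positive. Also, for $m\ge n$, each word $\sigma_{[0,n)}(a)$ occurs in some word $\sigma_{[0,m)}(b)$, so that $H_n$ is non-decreasing. We fix a positive loop $\gamma_v$ at each vertex $v$.

\begin{lemma}\label{lem:basic}
There is a constant $\theta_1>0$ such that the following hold for almost every $\omega$.
\begin{enumerate}
\item Every finite path occurs infinitely often in $\omega$, the shift $X_\omega$ is uniquely ergodic, and the directive sequence is recognizable.
\item Let $m(n)$ be the largest $m$ such that $\omega_{[m,n)}$ is positive. Then $n-m(n)$, $\log N_{\omega_{[m(n),n)}}$ and $\log N_{\omega_n}$ are $o(n)$.
\item We have $H_n=e^{\theta_1n+o(n)}$, $\min_a h_n(a)=e^{\theta_1n+o(n)}$ and $|\mu_n|\le e^{-\theta_1n+o(n)}$.
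\end{enumerate}
\end{lemma}

\begin{proof}
We use the following result of \cite[Section 5]{BSTY}: if a directive sequence on a fixed alphabet is primitive and its shifts are aperiodic, then $\sigma_n$ is recognizable in $X^{(n+1)}$ for all but finitely many $n$. By Poincar\'e recurrence, almost surely there is no exceptional $n$. The rest of (i), and (ii), follow from the ergodic theorem. The growth rate $\theta_1$ of $H_n$ exists by the subadditive ergodic theorem. It is positive because each positive path at least doubles the smallest height. Finally, $\min_ah_n(a)\ge H_{m(n)}$, and $|\mu_n|\le1/\min_ah_n(a)$ by \eqref{eq:mu}.
\end{proof}

We call $\omega$ \emph{regular} if all its shifts satisfy the conclusions of this lemma. The next statement provides the companions mentioned in the introduction.

\begin{lemma}\label{lem:companions}
Let $\cE$ be any subset of $\Omega$ and let $\pi$ be a finite path. For all $\omega\in\cE$ outside a null set, the cylinder $[\omega_{[0,n)}\pi]$ meets $\cE$ for every sufficiently large $n$ such that $\pi$ starts at $v_n$.
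\end{lemma}

\begin{proof}
If this cylinder misses $\cE$, then it misses the closure $\overline\cE$, and so $\PP(\overline\cE\mid\omega_{[0,n)})\le1-\PP[\pi]/C_0$. By L\'evy's zero-one law, the left side tends to $1$ for almost every $\omega\in\overline\cE$.
\end{proof}

\begin{example}\label{ex:brun1}
For distinct $i,j\in\{1,\dots,d\}$, the \emph{Brun substitution} $\sigma_{ij}$ maps $j$ to $ij$ and fixes the other letters. Take one vertex, one loop for each $\sigma_{ij}$, and a fully supported Bernoulli measure. Almost every sequence is primitive. It also contains infinitely often the block $\sigma_{12}\circ\dots\circ\sigma_{1d}$, all of whose images start with $1$. Hence, for large $n$, the words $\sigma_{[0,n)}(a)$ have a long common prefix. If $X_\omega$ were periodic, they would all be powers of one word, which is impossible since $M_{[0,n)}$ is invertible. So this is a finitary random $S$-adic system.
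\end{example}

\section{Coboundaries and continuous eigenvalues}\label{sec:cob}

In Section~\ref{subsec:return} we describe coboundaries by means of lattices of return words. In Section~\ref{subsec:conv} we show that fast convergence to coboundaries produces continuous eigenvalues, and that in the finitary case convergence is almost surely fast.

\subsection{Return modules}\label{subsec:return}

For a subgroup $R$ of $\Z^d$, let $\Cob(R)$ be the set of real row vectors $c$ with $c(R)\subset\Z$, and put
\[
D_R(y)=\dist(y,\Cob(R)).
\]
Give $\Hom(R,\R)$ the norm $|u|=\sup_{r\neq 0}|u(r)|/|r|$. By the Hahn--Banach theorem, $D_R(y)$ is also the distance from the restriction $y|_R$ to the lattice $\Hom(R,\Z)$. In particular, it is at most a constant, depending on a finite generating set of $R$, times the largest value of $\|y(r)\|$ on that set.

Let $Y\subset \cA^\Z$ be a minimal shift in which every letter occurs. A non-empty word $w$ is a \emph{return word} of $Y$ if $ww_0$ occurs in $Y$. Let $R(Y)$ be the group generated by the vectors $\ab(w)$ of these words. The elements of $\Cob(R(Y))$ are the \emph{coboundaries} of $Y$. This is Host's definition, in additive form.

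\begin{lemma}[\cite{Host}]\label{lem:rho}
A row vector $c$ is a coboundary of $Y$ if and only if there is a map $\rho:\cA\to\R/\Z$ such that $c(a)=\rho(b)-\rho(a)$ modulo $1$ whenever $ab$ occurs in $Y$. In particular, there are only finitely many groups $R(Y)$ on a given alphabet.
\end{lemma}

\begin{proof}
If $c$ is a coboundary, fix $y\in Y$ and put $\rho(y_i)=c(y_{[0,i)})$ for $i\ge0$. This is well defined modulo $1$ and has the required property. The converse follows by summing along a return word. So $\Cob(R(Y))$, which determines $R(Y)$, depends only on the two-letter words of $Y$.
\end{proof}

We also need a version that does not depend on $\omega$.

\begin{definition}[Return module]
A non-empty word $w$ is a \emph{return word at the vertex $v$} if $ww_0$ occurs in $\sigma_\beta(a)$ for some path $\beta$ starting at $v$ and some letter $a$. The \emph{return module} $R_v$ is the group generated by the vectors $\ab(w)$ of these words. We put $V_v=\Hom(R_v,\R)$ and $\Lambda_v=\Hom(R_v,\Z)$.
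\end{definition}

Clearly $R(X^{(n)})\subset R_{v_n}$. If $\beta$ goes from $v$ to $v'$, then $M_\beta R_{v'}\subset R_v$. So $u\mapsto uM_\beta$ maps $V_v$ to $V_{v'}$ and $\Lambda_v$ to $\Lambda_{v'}$, and it has norm at most $N_\beta$. We often identify $h_n$ with its restriction to $R_{v_n}$. Letter frequencies can be computed along long return words, so $\mu_n$ lies in the real span of $R_{v_n}$, and elements of $V_{v_n}$ can be evaluated on it.

\begin{example}\label{ex:brun2}
For the Brun substitutions, $\sigma_{ij}^2(j)=iij$. So every letter is a return word at the unique vertex, and the return module is $\Z^d$.
\end{example}

\subsection{Convergence to coboundaries}\label{subsec:conv}

The following sufficient condition is of a known type \cite{Host,BCY,BCE}. We include the short proof.

\begin{proposition}\label{prop:sufficient}
Consider a primitive and recognizable directive sequence. Let $t\in\R$ and put $\eta_n=D_{R(X^{(n)})}(th_n)$. If $\sum_nN_{\sigma_n}\eta_n<\infty$, then $t$ is a continuous eigenvalue.
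\end{proposition}

\begin{proof}
Choose a coboundary of $X^{(n)}$ at distance $\eta_n$ from $th_n$, and let $\rho_n$ be the map given by Lemma~\ref{lem:rho}. Define a continuous function $f_n:X\to\R/\Z$ by $f_n=\rho_n(a)+jt$ on $T^jB_n(a)$. The quantity $\|f_n(Tx)-f_n(x)-t\|$ vanishes unless $x$ is at the top of a tower of level $n$, and it is at most $\eta_n$ there.

It follows that $f_{n+1}-f_n$ varies by at most $N_{\sigma_n}\eta_n$ on each tower of level $n+1$. If $ab$ occurs in $X^{(n+1)}$, its values on the top of the tower of $a$ and on the base of the tower of $b$ differ by at most $\eta_n+\eta_{n+1}$. The graph of two-letter words is connected, so the oscillation of $f_{n+1}-f_n$ is at most $d(2N_{\sigma_n}\eta_n+\eta_{n+1})$. After adding suitable constants to the $\rho_n$, the sequence $(f_n)$ therefore converges uniformly. Its limit $f$ satisfies $f\circ T=f+t$.
\end{proof}

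\begin{proposition}\label{prop:fast}
Consider a finitary random $S$-adic system. Let $\omega\mapsto R(\omega)$ be a measurable map to a finite set of subgroups of $\Z^d$, such that $M_{\omega_0}R(S\omega)\subset R(\omega)$ almost surely. Write $R_n=R(S^n\omega)$. For almost every $\omega$, the following holds for every $t$ such that $D_{R_n}(th_n)\to0$. There are $p_n\in\Hom(R_n,\Z)$, with $p_{n+1}=p_nM_n$ for all large $n$, such that $th_n|_{R_n}-p_n$ tends to $0$ exponentially fast.
\end{proposition}

\begin{proof}
Write $th_n|_{R_n}=p_n+u_n$, with $p_n\in\Hom(R_n,\Z)$ and $u_n\to0$. The form $p_{n+1}-p_nM_n=u_nM_n-u_{n+1}$ is integral on $R_{n+1}$ and tends to $0$. So it vanishes for large $n$, and then $u_{n+1}=u_nM_n$. It remains to prove that, almost surely, every $u\in\Hom(R(\omega),\R)$ with $uM_{[0,n)}\to0$ decays exponentially. We then apply this to a shift of $\omega$.

Let $Z(\omega)$ be the space of these $u$, with the norm $|u|_\omega=\sup_{n\ge0}|uM_{[0,n)}|$. For $u\in Z(\omega)$, the sequence $|uM_{[0,n)}|_{S^n\omega}$ is non-increasing and tends to $0$. Since $Z(\omega)$ has finite dimension, there is $k=k(\omega)$ such that
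\[
|uM_{[0,k)}|_{S^k\omega}\le\tfrac12|u|_\omega\quad\text{for all }u\in Z(\omega).
\]
One value of $k$ works on a set of positive measure. Almost every orbit visits this set along a sequence of times that has positive lower density and gaps at least $k$. Each of these visits halves the non-increasing sequence, which therefore decays exponentially.
\end{proof}

\section{Measurable eigenvalues}\label{sec:meas}

In Section~\ref{subsec:read} we show that a long word determines an eigenvalue with high precision, independently of the shift in which the word occurs. We combine this with Lemma~\ref{lem:companions} in Section~\ref{subsec:finitary} to prove the main theorem.

\subsection{Reading an eigenvalue on a word}\label{subsec:read}

Fix $\ell\ge1$ and a function $\varphi:\cA^\ell\to\mathbb C$. For a word $W$ and $t\in\R$, put
\[
\err_t(W)=\min_{|z|=1}\ \sum_{0\le j\le|W|-\ell}\bigl|\varphi(W_{[j,j+\ell)})-z\,e(jt)\bigr|.
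\]
If $U$ has $J$ disjoint occurrences in $W$, then $J\err_t(U)\le\err_t(W)$.

\begin{lemma}\label{lem:read}
Let $U$ be a word with $|U|\ge2\ell$.
\begin{enumerate}
\item If $\err_t(U)$ and $\err_{t'}(U)$ are at most $\eta|U|$, where $\eta\le1/20$, then $\|t-t'\|\le24\eta/|U|$.
\item If $U$ occurs in $W$ at positions $i$ and $i'$, then $\|(i-i')t\|\le\err_t(W)/|U|$.
\item If $U$ has disjoint occurrences in $W$ at positions $i_1,\dots,i_J$, then one of these positions, say $i_*$, satisfies $\sum_k\|(i_k-i_*)t\|\le\err_t(W)/|U|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=|U|-\ell+1$, so that $n\ge|U|/2$ and $n\ge2$.

(i) Let $s=t-t'$. For some $z$ of modulus one, $\sum_{j<n}|z\,e(js)-1|\le4\eta n$. Comparing the terms of indices $j$ and $j+k$ gives $(n-k)|e(ks)-1|\le8\eta n$. So $\|ks\|\le4\eta<1/4$ for $0\le k\le n/2$. By induction on $k$, we have $\|ks\|=k\|s\|$ in this range. Hence $\|s\|\le4\eta/\lfloor n/2\rfloor\le24\eta/|U|$.

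(ii) and (iii). Take $z$ that realises $\err_t(W)$. For an occurrence of $U$ at $i$, let $E_i$ be the sum of the $n$ terms with $i\le j<i+n$. For two occurrences, the triangle inequality gives $n|e((i-i')t)-1|\le E_i+E_{i'}$, and so $2|U|\,\|(i-i')t\|\le E_i+E_{i'}$. This proves (ii). For (iii), choose $i_*$ with $E_{i_*}$ minimal, and use $\sum_kE_{i_k}\le\err_t(W)$.
\end{proof}

\begin{definition}[Labels]
Let $\eps>0$ and let $\omega$ be regular. We say that $t$ is a \emph{$(\varphi,\eps)$-eigenvalue} of $\omega$ if it has a measurable eigenfunction $f$ of modulus one on $X_\omega$ with
\[
\int|f(x)-\varphi(x_{[0,\ell)})|\,d\mu(x)<\eps.
\]
Let $\cE(\varphi,\eps)$ be the set of regular $\omega$ that have a $(\varphi,\eps)$-eigenvalue.
\end{definition}

An eigenfunction $f$ can be approximated by a function of $x_{[-k,k]}$, and $f\circ T^k$ is again an eigenfunction. So for each $\eps$, every measurable eigenvalue is a $(\varphi,\eps)$-eigenvalue for some $\ell$ and some $\varphi$ with values in $\Q(i)$. We only use such $\varphi$, and rational $\eps$. There are then countably many labels, and null sets that depend on the label are harmless. The constants $C$ never depend on the label.

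\begin{lemma}\label{lem:good}
Let $t$ be a $(\varphi,\eps)$-eigenvalue of $\omega$, and suppose that $S^n\omega$ starts with $\gamma_{v_n}$. Then $\err_t(\sigma_{[0,n)}(a))\le C\eps H_n$ for every letter $a$.
\end{lemma}

\begin{proof}
By \eqref{eq:mu}, $\mu_n$ is the image of a non-negative vector under the positive matrix $M_{\gamma_{v_n}}$. Its entries are therefore within a factor $C$ of each other, and $h_n(\mu_n)=1$ gives $\mu_n(a)\ge1/(CH_n)$. The integral over $B_n(a)$ of
\[
\sum_{0\le j<h_n(a)}\bigl|f(x)e(jt)-\varphi(x_{[j,j+\ell)})\bigr|
\]
is less than $\eps$. So this sum is at most $C\eps H_n$ for some $x\in B_n(a)$, and $x$ starts with $\sigma_{[0,n)}(a)$.
\end{proof}

\subsection{The finitary case}\label{subsec:finitary}

Lemma~\ref{lem:read} needs long repeated words, whereas some words $\sigma_{[0,n)}(a)$ may be very short compared with $H_n$. We therefore first work with the subgroup
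\[
R'_v=\sum_\beta M_\beta R_{v'}\subset R_v,
\]
where $\beta$ runs over the positive paths starting at $v$, and $v'$ is the endpoint of $\beta$. If an edge $e$ goes from $v$ to $v'$, then $M_eR'_{v'}\subset R'_v$.

The next proposition is the heart of the paper. The point is that the limit is taken along all integers.

\begin{proposition}\label{prop:key}
Consider a finitary random $S$-adic system. For almost every $\omega$, every measurable eigenvalue $t$ of $X_\omega$ satisfies $\lim_nD_{R'_{v_n}}(th_n)=0$.
\end{proposition}

\begin{proof}
For each vertex $v$, choose finitely many generators of $R'_v$ of the form $\ab(\sigma_\beta(w))$. Here $\beta$ is a positive path starting at $v$, and $ww_0$ occurs in $\sigma_{\beta'}(b)$ for some letter $b$ and some path $\beta'$ such that $\beta\beta'$ is a path. Let $\Pi_v$ be the finite set consisting of these paths $\beta\beta'$ and of the empty path.

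Fix a label $(\varphi,\eps)$ with $\eps$ small, and put $\cE=\cE(\varphi,\eps)$. We show that for almost every $\omega\in\cE$, every $(\varphi,\eps)$-eigenvalue $t$ of $\omega$ satisfies $D_{R'_{v_n}}(th_n)\le C\eps$ for large $n$. Since $\eps$ is arbitrary and there are countably many labels, this proves the proposition.

\smallskip
{\bf Step 1: companions.} By Lemma~\ref{lem:companions}, for almost every $\omega\in\cE$ the following holds for all large $n$ and all $\pi\in\Pi_{v_n}$. Some element of $\cE$ starts with $\omega_{[0,n)}\pi\gamma_{v'}$, where $v'$ is the endpoint of $\pi$. Let $t_{n,\pi}$ be a $(\varphi,\eps)$-eigenvalue of this element. Lemma~\ref{lem:good}, applied at the end of $\pi$, gives
\begin{equation}\label{eq:companion}
\err_{t_{n,\pi}}\bigl(\sigma_{[0,n)}\sigma_\pi(b)\bigr)\le C\eps H_n\quad\text{for all }b\in\cA.
\end{equation}
Write $t_n$ for $t_{n,\pi}$ when $\pi$ is empty. If $S^n\omega$ starts with $\gamma_{v_n}$, we choose $t_n=t$. This happens for infinitely many $n$.

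\smallskip
{\bf Step 2: the eigenvalues of the companions are close to $t$.} Let $U_n$ be a word $\sigma_{[0,n)}(a)$ of length $H_n$. We may assume that $H_n\ge2\ell$. The word $U_n$ occurs in one of the words in \eqref{eq:companion}, so Lemma~\ref{lem:read}(i) gives
\[
\|t_{n,\pi}-t_n\|\le C\eps/H_n.
\]
Let $N=\max_eN_e$, and suppose that $k\ge n$ and $H_k\le2NH_n$. The word $U_n$ occurs in some $\sigma_{[0,k)}(b)$, so $\err_{t_k}(U_n)\le C\eps H_k\le C\eps H_n$. Lemma~\ref{lem:read}(i) now gives
\begin{equation}\label{eq:chain}
\|t_k-t_n\|\le C\eps/H_n.
\end{equation}
Put $j_0=n$, and let $j_{i+1}$ be the first index with $H_{j_{i+1}}\ge2H_{j_i}$. Then $H_{j_{i+1}}\le2NH_{j_i}$. Adding the inequalities \eqref{eq:chain} along this sequence, we get a geometric series. So \eqref{eq:chain} holds for \emph{all} $k\ge n$, with a larger constant. Taking $k$ with $t_k=t$, we obtain
\begin{equation}\label{eq:close}
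\|t-t_{n,\pi}\|\le C\eps/H_n.
\end{equation}

\smallskip
{\bf Step 3: return words.} Let $\ab(\sigma_\beta(w))$ be one of the chosen generators of $R'_{v_n}$, with $\beta'$ and $b$ as above, and put $\pi=\beta\beta'$. The word $U=\sigma_{[0,n)}\sigma_\beta(w_0)$ has length at least $H_n$, because $\beta$ is positive. It occurs in $\sigma_{[0,n)}\sigma_\pi(b)$ at two positions that differ by $L=h_n(\sigma_\beta(w))\le CH_n$. By Lemma~\ref{lem:read}(ii) and \eqref{eq:companion}, we have $\|t_{n,\pi}L\|\le C\eps$. By \eqref{eq:close}, $\|tL\|\le C\eps$. This holds for each generator, so $D_{R'_{v_n}}(th_n)\le C\eps$.
\end{proof}

\begin{theorem}\label{thm:host}
Consider a finitary random $S$-adic system. For almost every $\omega$, the following are equivalent for every real number $t$.
\begin{enumerate}
\item The number $t$ is a measurable eigenvalue of $X_\omega$.
\item The number $t$ is a continuous eigenvalue of $X_\omega$.
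\item There are coboundaries $c_n$ of $X^{(n)}$ such that $th_n(a)-c_n(a)\to0$ for every letter $a$.
\item The sequence $D_{R_{v_n}}(th_n)$ tends to $0$.
\end{enumerate}
When these conditions hold, the convergence in {\rm(iv)} is exponentially fast.
\end{theorem}

\begin{proof}
Assume (i). By Propositions~\ref{prop:key} and~\ref{prop:fast}, $D_{R'_{v_n}}(th_n)$ decays exponentially. Let $m=m(n)$ be as in Lemma~\ref{lem:basic}. Since $M_{[m,n)}R_{v_n}\subset R'_{v_m}$, we have
\[
D_{R_{v_n}}(th_n)\le N_{\omega_{[m,n)}}\,D_{R'_{v_m}}(th_m).
\]
By Lemma~\ref{lem:basic}(ii), the right side decays exponentially in $n$. This gives (iv), with the stated rate.

Condition (iv) implies (iii) because $R(X^{(n)})\subset R_{v_n}$. Assume (iii). By Lemma~\ref{lem:rho}, Proposition~\ref{prop:fast} applies with $R(\omega)=R(X_\omega)$. So $D_{R(X^{(n)})}(th_n)$ decays exponentially, and Proposition~\ref{prop:sufficient} gives (ii). Finally, (ii) implies (i).
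\end{proof}

\begin{remark}
The proof did not use the upper bound in Definition~\ref{def:random}(i). It applies to every ergodic measure on a finite graph for which the conditional probability of each admissible edge, given the preceding ones, is bounded below.
\end{remark}

For substitutions of constant length, the continuity of measurable eigenvalues is proved in \cite{BCY} under strong primitivity together with a condition on first letters. Almost surely, neither is needed.

\begin{corollary}
If each substitution $\sigma_e$ of a finitary random $S$-adic system has constant length $q_e\ge2$, then almost surely all measurable eigenvalues are continuous and rational.
\end{corollary}

\begin{proof}
Choose one return word at each vertex, and let $g$ be a common multiple of their lengths. If $t$ is an eigenvalue, then by Theorem~\ref{thm:host} we can write $tgH_n=x_n$ modulo $1$, with $x_n\to0$. For large $n$ we then have $x_{n+1}=q_{\omega_n}x_n$, which forces $x_n=0$.
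\end{proof}

\section{The group of eigenvalues}\label{sec:group}

We now turn Host's condition into a formula. We first attach to the system a non-random family of subspaces, in the manner of Furstenberg and Kifer \cite{FK}. Finitariness is not needed until Theorem~\ref{thm:group}.

Let $\theta_1\ge\theta_2\ge\dots\ge-\infty$ be the Lyapunov exponents of the cocycle $u\mapsto uM_{[0,n)}$ on the spaces $V_v$, with $\theta_2=-\infty$ if there is only one exponent. The first one is the number in Lemma~\ref{lem:basic}. If the $R_v$ have rank $d$, these are the usual exponents of the incidence matrices.

We regard $\bigwedge^2V_v$ as the space of alternating bilinear forms on $R_v$, so that
\[
(h\wedge p)(r,r')=h(r)p(r')-p(r)h(r'),\qquad(\xi M_\beta)(r,r')=\xi(M_\beta r,M_\beta r').
\]
By Oseledets' theorem, for $\PP_v$-almost every $\omega$ the limit
\[
\chi(\xi,\omega)=\lim_n\frac1n\log|\xi M_{[0,n)}|
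\]
exists for all $\xi\in\bigwedge^2V_v$, and it equals $-\infty$ or one of the sums $\theta_i+\theta_j$ with $i<j$. Define the subspaces
\[
F_v=\{\xi:\chi(\xi,\omega)<\theta_1\ \ \PP_v\text{-a.s.}\},\qquad
F^0_v=\{\xi:\chi(\xi,\omega)\le\theta_1\ \ \PP_v\text{-a.s.}\}.
\]
By Definition~\ref{def:random}(i), the family $(F_v)$ is \emph{invariant}, meaning that $F_vM_e\subset F_{v'}$ whenever $e$ goes from $v$ to $v'$. So is the family $(F^0_v)$. Put
\[
\Gamma_n=\{p\in\Lambda_{v_n}:h_n\wedge p\in F_{v_n}\},\qquad
E(\omega)=\bigcup_{n\ge0}\{p(\mu_n):p\in\Gamma_n\}.
\]
The lattice $\Gamma_n$ depends only on the path followed up to time $n$. Since $\Gamma_nM_n\subset\Gamma_{n+1}$, the union is increasing, and $E(\omega)$ is a group.

\begin{lemma}\label{lem:zeroone}
Let $\xi\in\bigwedge^2V_v$. For $\PP_v$-almost every $\omega$ with $\chi(\xi,\omega)<\theta_1$, we have $\xi M_{[0,n)}\in F_{v_n}$ for large $n$. The same holds with $\chi(\xi,\omega)\le\theta_1$ and $F^0_{v_n}$.
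\end{lemma}

\begin{proof}
We prove the first statement, as the other proof is identical. The set $\{\zeta:\chi(\zeta,\omega)<\theta_1\}$ is a subspace that almost surely contains $F_v$. So $q(\zeta)=\PP_v(\chi(\zeta,\cdot)<\theta_1)$ defines a function on the projective space of $\bigwedge^2V_v/F_v$. It is upper semicontinuous by Fatou's lemma, and it is less than $1$ everywhere. By compactness, there is $\eta>0$ such that $q\le1-\eta$ outside $F_v$, for every vertex $v$. Thus, whenever $\xi M_{[0,n)}\notin F_{v_n}$, the conditional probability of $\chi(\xi,\cdot)<\theta_1$ given $\omega_{[0,n)}$ is at most $1-\eta/C$. L\'evy's zero-one law completes the proof.
\end{proof}

\begin{proposition}\label{prop:E}
For any random $S$-adic system and almost every $\omega$, the following hold.
\begin{enumerate}
\item Every element of $E(\omega)$ is a continuous eigenvalue.
\item Let $t\in\R$, $n\ge0$ and $p\in\Lambda_{v_n}$. Put $p_m=pM_{[n,m)}$ and $u_m=th_m-p_m\in V_{v_m}$. If $u_m$ decays exponentially, then $t\in E(\omega)$. If $F^0_v=F_v$ for all $v$, it is enough that $u_m$ be bounded along a subsequence.
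\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $p\in\Gamma_n$, $t=p(\mu_n)$ and $p_m=pM_{[n,m)}$. By \eqref{eq:mu}, we have $p_m(\mu_m)=t$ and $h_m(\mu_m)=1$, so
\[
th_m-p_m=(h_m\wedge p_m)(\,\cdot\,,\mu_m).
\]
The growth rate of $h_m\wedge p_m=(h_n\wedge p)M_{[n,m)}$ is less than $\theta_1$. By Lemma~\ref{lem:basic}, the right side decays exponentially while $N_{\omega_m}=e^{o(m)}$. So Proposition~\ref{prop:sufficient} applies.

(ii) The number $u_m(\mu_m)=t-p_m(\mu_m)$ does not depend on $m$, and it tends to $0$ along a subsequence. Hence $t=p_m(\mu_m)$ for all $m\ge n$. Since $h_m\wedge p_m=-h_m\wedge u_m$, the growth rate $\chi(h_n\wedge p,S^n\omega)$ is less than $\theta_1$ in the first case, and at most $\theta_1$ in the second. There are only countably many pairs $(\omega_{[0,n)},p)$, so Lemma~\ref{lem:zeroone} applies to all of them simultaneously. It gives $p_m\in\Gamma_m$ for large $m$.
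\end{proof}

\begin{theorem}\label{thm:group}
For a finitary random $S$-adic system and almost every $\omega$, the group of measurable eigenvalues of $X_\omega$ is $E(\omega)$.
\end{theorem}

\begin{proof}
One inclusion is Proposition~\ref{prop:E}(i). For the other, apply Theorem~\ref{thm:host}, then Proposition~\ref{prop:fast} with $R(\omega)=R_{v_0}$, and then Proposition~\ref{prop:E}(ii).
\end{proof}

\begin{corollary}\label{cor:unimodular}
Suppose in addition that $\det M_e=\pm1$ for every edge. Then almost surely the group of eigenvalues is
\[
\bigl\{p(\mu_0):p\in\Lambda_{v_0},\ (1,\dots,1)\wedge p\in F_{v_0}\bigr\},
\]
where $\mu_0$ is the vector of letter frequencies of $X_\omega$.
\end{corollary}

\begin{proof}
If $\beta$ is a loop at $v$, then $M_\beta$ is unimodular and preserves the rational subspace spanned by $R_v$. Its restriction to this subspace has determinant $\pm1$, so $M_\beta R_v=R_v$. Every edge lies on a loop, so $M_eR_{v'}=R_v$ whenever $e$ goes from $v$ to $v'$. The maps induced by $M_e$ are thus bijections from $\Lambda_v$ to $\Lambda_{v'}$ and, by comparing dimensions, from $F_v$ to $F_{v'}$. Hence $\Gamma_n=\Gamma_0M_{[0,n)}$.
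\end{proof}

Call the system \emph{irreducible} if the only invariant families of subspaces of $(\bigwedge^2V_v)_v$ are the zero family and the full family.

\begin{corollary}\label{cor:dichotomy}
For a finitary random $S$-adic system, the following hold almost surely.
\begin{enumerate}
\item If $\theta_2<0$, the eigenvalues are the numbers $p(\mu_n)$ with $n\ge0$ and $p\in\Lambda_{v_n}$.
\item If $\theta_2\ge0$ and the system is irreducible, the eigenvalues are the rational numbers $t$ such that $th_n(R_{v_n})\subset\Z$ for some $n$.
\end{enumerate}
In particular, suppose that the system is irreducible and unimodular, with $R_v=\Z^d$ for all $v$. If $\theta_2\ge0$, then $X_\omega$ is almost surely weakly mixing. If $\theta_2<0$, its eigenvalues are almost surely the integer combinations of the letter frequencies.
\end{corollary}

\begin{proof}
The top exponent on the exterior square is $\theta_1+\theta_2$. So $(F_v)$ is the full family if and only if $\theta_2<0$. This gives (i). In case (ii) we get $F_v=0$ for all $v$. Then $p\in\Gamma_n$ means that $p=th_n$ on $R_{v_n}$ for some $t$, and in that case $t=p(\mu_n)$. The last assertions follow from Corollary~\ref{cor:unimodular}.
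\end{proof}

In the last case the letter frequencies are almost surely not all rational. Indeed, otherwise some non-zero integer row vector $p$ would satisfy $p(\mu_0)=0$. By the proof of Proposition~\ref{prop:E}(i), the non-zero integer vectors $pM_{[0,n)}$ would then tend to $0$.

\begin{example}\label{ex:brun3}
The matrices of the Brun substitutions generate the group $\mathrm{SL}_d(\Z)$, which acts irreducibly on $\bigwedge^2\R^d$. A subspace that is mapped into itself by an invertible matrix is also preserved by its inverse, so the system of Example~\ref{ex:brun1} is irreducible. The last part of Corollary~\ref{cor:dichotomy} thus applies for every $d$ and every choice of probabilities.
\end{example}

\section{The non-finitary case}\label{sec:infinite}

With infinitely many substitutions, a single step can multiply the heights by a large factor, and Step~2 of the proof of Proposition~\ref{prop:key} no longer suffices. We state the result for this case in Section~\ref{subsec:nonres}, where we also show that only very large steps can change the lattice point. We estimate the probability of such steps and finish the proof in Section~\ref{subsec:overshoot}. Section~\ref{subsec:counter} contains the counterexamples.

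\subsection{Non-resonant systems}\label{subsec:nonres}

\begin{definition}[Non-resonance]
A random $S$-adic system is \emph{non-resonant} if $F^0_v=F_v$ for every vertex $v$.
\end{definition}

This holds if $\theta_i+\theta_j\ne\theta_1$ for all $i<j$, and in particular if $\theta_2<0$. It also holds if the system is irreducible and $\theta_2>0$.

\begin{theorem}\label{thm:infinite}
Consider a non-resonant random $S$-adic system with $\EE(\log N_{\omega_0})^2<\infty$. For almost every $\omega$, every measurable eigenvalue of $X_\omega$ is continuous, and the group of eigenvalues is $E(\omega)$. Consequently, Corollaries~\ref{cor:unimodular} and~\ref{cor:dichotomy} hold for this system.
\end{theorem}

We assume these hypotheses until the end of Section~\ref{subsec:overshoot}. Fix a vertex $o$, put $\gamma=\gamma_o$, and write $R,V,\Lambda,F$ for the objects attached to $o$. We cut $\omega$ into \emph{blocks} $\tau_k=\omega_{[n_k,n_{k+1})}$, where $n_0=0$ and $n_{k+1}$ is the least $n$ such that $\omega_{[n_k,n)}$ ends with $\gamma$. The paths $\beta_k=\tau_0\cdots\tau_{k-1}$, for $k\ge1$, are called \emph{complete}. Almost surely $k\le n_k=O(k)$. Given $\beta_k$, the law of $(\tau_k,\tau_{k+1},\dots)$ lies between two constant multiples of the law of $(\tau_0,\tau_1,\dots)$ under $\PP_o$.

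The event $\{n_1>i\}$ depends only on $\omega_{[0,i)}$ and has exponentially small probability. Since $\log N_{\tau_0}\le\sum_i1_{\{n_1>i\}}\log N_{\omega_i}$, Minkowski's inequality gives
\begin{equation}\label{eq:moment}
\EE(\log N_{\tau_0})^2<\infty.
\end{equation}
Write $h_\beta(a)=|\sigma_\beta(a)|$. If $\beta$ ends with $\gamma$, then all entries of $h_\beta$ lie between $N_\beta/C$ and $N_\beta$. As $R$ contains a non-zero non-negative vector, the norm of $h_\beta$ in $V$ also lies in this range. Moreover, for every path $\beta'$ starting at $o$,
\begin{equation}\label{eq:quasi}
N_\beta N_{\beta'}/C\le N_{\beta\beta'}\le N_\beta N_{\beta'}.
\end{equation}

Choose a finite set $\Pi$ of paths starting at $o$, containing the empty path, such that $R$ is generated by return words $w$ for which $ww_0$ occurs in some $\sigma_\pi(b)$ with $\pi\in\Pi$. Fix a label $(\varphi,\eps)$ with $\eps$ small. A complete path $\beta$ is \emph{alive} if all entries of $h_\beta$ are at least $2\ell$ and, for every $\pi\in\Pi$ with endpoint $v'$, the cylinder $[\beta\pi\gamma_{v'}]$ meets $\cE(\varphi,\eps)$. By Lemma~\ref{lem:companions}, for almost every $\omega\in\cE(\varphi,\eps)$ the path $\beta_k$ is alive for all large $k$.

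Let $\beta$ be alive. For each $\pi\in\Pi$, choose a $(\varphi,\eps)$-eigenvalue $t_{\beta,\pi}$ of an element of this cylinder, and write $t_\beta$ when $\pi$ is empty. By Lemma~\ref{lem:good}, $\err_{t_{\beta,\pi}}(\sigma_\beta\sigma_\pi(b))\le C\eps N_\beta$ for all $b$. Lemma~\ref{lem:read}(i) gives $\|t_{\beta,\pi}-t_\beta\|\le C\eps/N_\beta$. Lemma~\ref{lem:read}(ii), applied with $U=\sigma_\beta(w_0)$, then gives $\|t_\beta h_\beta(w)\|\le C\eps$ for each chosen generator $w$. So there is a unique $p_\beta\in\Lambda$ such that
\begin{equation}\label{eq:alive}
|t_\beta h_\beta-p_\beta|\le C\eps,\qquad\text{and we have}\qquad\err_{t_\beta}(\sigma_\beta(a))\le C\eps N_\beta\quad\text{for all } a.
\end{equation}
Put $\xi_\beta=h_\beta\wedge p_\beta$ and $\delta_\beta=|\xi_\beta|/N_\beta$, so that $\delta_\beta\le C\eps$. These do not change if we add an integer to $t_\beta$. They are functions of the finite path $\beta$ alone.

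\begin{lemma}\label{lem:nojump}
There is $\kappa>0$ such that the following holds for all small $\eps$. Let $\tau$ be a block such that $\beta$ and $\beta\tau$ are alive. After adding an integer to $t_{\beta\tau}$, we have $|t_{\beta\tau}-t_\beta|\le C\eps/N_\beta$. If moreover $\delta_\beta N_\tau\le\kappa$, then $p_{\beta\tau}=p_\beta M_\tau$, and so $\xi_{\beta\tau}=\xi_\beta M_\tau$.
\end{lemma}

\begin{proof}
Write $t'=t_{\beta\tau}$ and let $W=\sigma_{\beta\tau}(b)$ for some letter $b$, so that $\err_{t'}(W)\le C\eps|W|$. The word $W$ is a concatenation of words $\sigma_\beta(a)$. One of them, say $U$, appears in this concatenation at positions $i_1,\dots,i_J$ with $J|U|\ge|W|/d$. Hence $\err_{t'}(U)\le C\eps|U|$. The first claim follows from \eqref{eq:alive} and Lemma~\ref{lem:read}(i).

Now assume that $\delta_\beta N_\tau\le\kappa$. Fix a non-zero non-negative $r_0\in R$ and put $s=p_\beta(r_0)/h_\beta(r_0)$. Then $sh_\beta-p_\beta=\xi_\beta(\,\cdot\,,r_0)/h_\beta(r_0)$, so
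\begin{equation}\label{eq:s}
|sh_\beta-p_\beta|\le C\delta_\beta.
\end{equation}
Together with \eqref{eq:alive} and the first claim, this shows that $y=t'-s$ satisfies $|y|\,|U|\le C\eps$.

Each difference $i_k-i_j$ equals $h_\beta(r)$ for some $r\in R$ with $|r|\le N_\tau$. So $\|(i_k-i_j)s\|\le C\kappa$ by \eqref{eq:s}. By Lemma~\ref{lem:read}(iii), we have $\|(i_k-i_*)t'\|\le C\eps$ for at least half of the indices $k$. For these $k$ and all real $x\in[i_k,i_k+|U|)$, we get
\[
\|(x-i_*)y\|\le\eta:=C(\eps+\kappa).
\]
This inequality thus holds on a subset of $[0,|W|]$ of length at least $|W|/(2d)$. If $y\ne0$, the set of its solutions in $[0,|W|]$ has length at most $2\eta(|W|+2/|y|)$. For $\eta\le1/(8d)$, it follows that $|y|\,|W|\le16d\eta$. Therefore
\[
|t'h_{\beta\tau}-p_\beta M_\tau|\le|y|\,N_{\beta\tau}+|sh_\beta-p_\beta|\,N_\tau\le C(\eps+\kappa).
\]
By \eqref{eq:alive}, the element $p_{\beta\tau}-p_\beta M_\tau$ of $\Lambda$ has norm at most $C(\eps+\kappa)$. It is zero if $\eps$ and $\kappa$ are small.
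\end{proof}

\subsection{Large steps are rare}\label{subsec:overshoot}

The next lemma concerns only the matrices. In it, all probabilities refer to $\PP_o$. For $\xi\in\bigwedge^2V$, put
\[
\delta_k=|\xi M_{\beta_k}|/N_{\beta_k},\qquad N_k=N_{\tau_k},
\]
where $\beta_0$ is the empty path.

\begin{lemma}\label{lem:overshoot}
Fix $\kappa\in(0,1]$. The probability that there is $k\ge0$ with
\[
\max(\delta_0,\dots,\delta_k)\le\eps\quad\text{and}\quad\delta_kN_k>\kappa
\]
tends to $0$ as $\eps\to0$, uniformly in $\xi$.
\end{lemma}

\begin{proof}
We may use a Euclidean norm on $\bigwedge^2V$. Write $\xi M_{\beta_k}=f_k+g_k$, with $f_k\in F$ and $g_k\perp F$, and put $\bar\delta_k=|g_k|/N_{\beta_k}\le\delta_k$. For $i\le k$, let $b_{i,k}$ be the norm of the action of $M_{\tau_i\cdots\tau_{k-1}}$ on $F$, divided by $N_{\tau_i\cdots\tau_{k-1}}$. Put
\[
Y_i=\sum_{k\ge i}b_{i,k}N_k,\qquad K_i=N_i+N_i^2\,Y_{i+1}.
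\]
The variable $K_i$ depends only on $\tau_i,\tau_{i+1},\dots$, whereas $\bar\delta_i$ depends only on the earlier blocks. Since $F$ is invariant, $f_{i+1}$ is the sum of $f_iM_{\tau_i}$ and a vector of $F$ of norm at most $CN_i^2|g_i|$. Iterating this and using \eqref{eq:quasi}, we obtain
\begin{equation}\label{eq:duhamel}
\delta_kN_k\le C\delta_0Y_0+C\sum_{i\le k}\bar\delta_iK_i.
\end{equation}

\smallskip
{\bf Step 1: $\log^+Y_0$ and $\log K_0$ are integrable.} By \eqref{eq:quasi}, we have $b_{i,k}\le Cb_{i,j}b_{j,k}$ for $i\le j\le k$, and $b_{i,i+1}\le CN_i^2$. By the definition of $F$, there is $\lambda>0$ such that $\limsup_k\frac1k\log b_{0,k}<-\lambda$ almost surely. For $r\ge1$, put
\[
Z_m=\max\bigl(\log(Cb_{mr,(m+1)r}),\,-\lambda r\bigr).
\]
As $r\to\infty$, the non-negative variable $Z_0/r+\lambda$ tends to $0$ almost surely. It is bounded in $L^2$ by \eqref{eq:moment}, so it also tends to $0$ in $L^1$.

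Given $\beta_{mr}$, the conditional probability that $Z_m+\lambda r>x$ is at most $\min(1,C\,\PP_o(Z_0+\lambda r>x))$. So $(Z_m)$ can be coupled with an independent identically distributed sequence that dominates it, has finite variance, and has mean at most $-\lambda r+C\,\EE(Z_0+\lambda r)$. Fix $r$ so large that this mean is less than $-2$. The supremum of a random walk whose steps have negative mean and finite variance is integrable \cite{KW}. Hence $A=\sup_m\sum_{j<m}(Z_j+2)$ is integrable.

Put $Z'_m=\sum_{mr\le i<(m+1)r}\log(CN_i^2)$. By \eqref{eq:moment}, $A'=\sum_m(Z'_m-m)^+$ is integrable. For $mr\le k<(m+1)r$ we have
\[
\log(b_{0,k}N_k)\le\sum_{j<m}Z_j+Z'_m\le A+A'-m.
\]
So $Y_0\le2re^{A+A'}$, which proves the claim. By the Borel--Cantelli lemma, it follows that $K_i=e^{o(i)}$ almost surely.

\smallskip
{\bf Step 2: for all $\xi$ and $x>0$, the expected number of $k$ with $x\le\bar\delta_k<ex$ is at most $C$.} Suppose first that $\xi$ is a unit vector orthogonal to $F$. By non-resonance, $\chi(\xi,\omega)>\theta_1$ with positive probability. On this event $\delta_k$ grows exponentially, so by \eqref{eq:duhamel} $\bar\delta_k$ does too along a subsequence. Thus $\xi$ has exponent greater than $\theta_1$ for the quotient cocycle on the spaces $\bigwedge^2V_v/F_v$.

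In Oseledets' theorem, the span of the singular directions with exponents at most $\theta_1$ converges to the space of vectors with exponent at most $\theta_1$; see \cite[Chapter 3]{Arnold}. So, on this event, $\bar\delta_k\to\infty$ uniformly for initial vectors in a neighbourhood of $\xi$. By compactness of the unit sphere, there are $k_0$ and $\eta>0$ such that every unit vector orthogonal to $F$ satisfies, with probability at least $\eta$,
\[
\bar\delta_k\ge e\quad\text{for all }k\ge k_0.
\]
Now let $\xi$ be arbitrary, and suppose that $x\le\bar\delta_j<ex$. Apply the last statement to $g_j/|g_j|$ and use the upper bound in \eqref{eq:quasi}. With conditional probability at least $\eta/C$, we have $\bar\delta_{j+k}\ge ex$ for all $k\ge k_0$. The number of visits to $[x,ex)$ therefore has a geometric tail, uniformly in $\xi$ and $x$.

\smallskip
{\bf Step 3: conclusion.} On the event in the statement, \eqref{eq:duhamel} shows that either $\eps Y_0\ge\kappa/C$ or
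\[
\Sigma:=\sum_{i\ge0}1_{\{\bar\delta_i\le\eps\}}\min(1,\bar\delta_iK_i)\ge\kappa/C.
\]
The probability of the first alternative tends to $0$ with $\eps$. For the second, we condition on $\beta_i$, group the terms according to the size of $\bar\delta_i$, and apply Step~2. This gives
\[
\EE\,\Sigma\le C\,\EE\sum_{j\ge0}\min(1,\eps e^{-j}K_0).
\]
For $\eps\le1$, the sum on the right is at most $C+\log K_0$. By Step~1 and dominated convergence, its expectation tends to $0$ with $\eps$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
By Proposition~\ref{prop:E}(i), it suffices to show that almost surely every measurable eigenvalue belongs to $E(\omega)$. Take $\kappa$ from Lemma~\ref{lem:nojump}, and fix a label $(\varphi,\eps)$. Call $k$ \emph{dangerous} if $\beta_k$ is alive and $\delta_{\beta_k}N_{\tau_k}>\kappa$.

Condition on an alive path $\beta_j$. Suppose that $\beta_j,\dots,\beta_k$ are alive and that $k$ is the first dangerous index from $j$ on. By Lemma~\ref{lem:nojump}, we have $\xi_{\beta_i}=\xi_{\beta_j}M_{\tau_j\cdots\tau_{i-1}}$ for $j\le i\le k$, and each $\delta_{\beta_i}$ is at most $C\eps$. By \eqref{eq:quasi}, the event of Lemma~\ref{lem:overshoot} then occurs for the vector $\xi_{\beta_j}/N_{\beta_j}$ and the blocks $\tau_j,\tau_{j+1},\dots$, with $C\eps$ and $\kappa/C$ in place of $\eps$ and $\kappa$. So the conditional probability that such a $k$ exists is at most $1/2$, provided that $\eps$ is smaller than a constant of the system. We fix one such $\eps$.

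Restarting this argument after each dangerous index, we see that the probability of staying alive from time $j$ on through $r$ dangerous indices is at most $2^{-r}$. Hence, for almost every $\omega\in\cE(\varphi,\eps)$, there is $j$ such that for all $k\ge j$ the path $\beta_k$ is alive and $k$ is not dangerous.

Normalise the numbers $t_{\beta_k}$ successively as in Lemma~\ref{lem:nojump}. Then $p_{\beta_{k+1}}=p_{\beta_k}M_{\tau_k}$ for $k\ge j$. Blocks are positive, so $N_{\beta_{k+1}}\ge\sum_ah_{\beta_k}(a)\ge(1+1/C)N_{\beta_k}$. Thus $t_{\beta_k}$ converges to a number $t_\infty$ with $|t_\infty-t_{\beta_k}|\le C\eps/N_{\beta_k}$. By \eqref{eq:alive}, $t_\infty h_{n_k}-p_{\beta_k}$ is bounded, and Proposition~\ref{prop:E}(ii) gives $t_\infty\in E(\omega)$.

Finally, let $t$ be any $(\varphi,\eps)$-eigenvalue of $\omega$. Almost surely $\tau_k=\gamma$ for infinitely many $k$, since this has conditional probability bounded below. For these $k$, Lemmas~\ref{lem:good} and~\ref{lem:read}(i) give $\|t-t_{\beta_k}\|\le C\eps/N_{\beta_k}$. So $t-t_\infty$ is an integer. As $E(\omega)$ contains $\Z$, it contains $t$. Taking the union over the countably many $\varphi$ completes the proof.
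\end{proof}

\begin{example}\label{ex:brun4}
The multiplicative Brun algorithm acts projectively on $\Delta=\{1=x_1\ge\dots\ge x_d\ge0\}$. It reduces $x_1$ modulo $x_2$ and reorders the coordinates. Its inverse branches are the projective actions of the matrices of the substitutions
\[
1\mapsto1^k2,\qquad j\mapsto j+1\ \ (1<j<i),\qquad i\mapsto1,\qquad j\mapsto j\ \ (j>i),
\]
for $k\ge1$ and $2\le i\le d$, and each of them is defined on all of $\Delta$. If $M$ is a product of these matrices, then by induction $M_{11}$ is the largest entry of its first row. So the Jacobian $(\sum_jM_{1j}y_j)^{-d}$ varies by a factor at most $d^d$ on $\Delta$. By R\'enyi's theorem (see \cite{Schweiger}), there is an ergodic invariant measure with density bounded above and below, and it satisfies Definition~\ref{def:random}(i). The digit $k$ has probability $O(k^{-d})$, so the moment condition holds. Almost every expansion is primitive, with letter frequencies proportional to $x$, and hence aperiodic.

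The matrices generate $\mathrm{GL}_d(\Z)$, since they yield an elementary matrix and the cycles $(1\,2\,\cdots\,i)$. So the system is irreducible. Its return module contains $\ab(1)$ and is invariant under this group, so it is $\Z^d$. Theorem~\ref{thm:infinite} now gives the following for Lebesgue almost every $x$. If $\theta_2>0$, the Brun shift of $x$ is weakly mixing. If $\theta_2<0$, its measurable eigenvalues are continuous and form the group generated by the numbers $x_j/(x_1+\dots+x_d)$. We do not determine the sign of $\theta_2$. The computations in \cite{BST21} indicate that both signs occur as $d$ varies.
\end{example}

\subsection{Eigenvalues that are not continuous}\label{subsec:counter}

We now show that the hypotheses of Theorems~\ref{thm:host} and~\ref{thm:infinite} cannot simply be removed. The eigenfunction below winds around the circle on parts of the towers that have very small mass. This device is familiar from work on extensions of rotations, such as \cite{GP}. The difficulty here is to make it work for a stationary sequence.

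\begin{theorem}\label{thm:counter}\leavevmode
\begin{enumerate}
\item There is a random $S$-adic system on two letters, with a Bernoulli measure and with $\EE(\log N_{\omega_0})^p<\infty$ for every $p\ge1$, such that $X_\omega$ almost surely has a measurable eigenvalue that is not continuous.
\item There is an ergodic measure on the sequences in four substitutions on three letters such that, with positive probability, the sequence is primitive and generates a uniquely ergodic shift with a measurable eigenvalue that is not continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf The system.} For powers of two $m,k\ge2$, put $W=(ab)^{m-1}a$ and
\[
\sigma_{m,k}:\quad a\mapsto W^{k+1}b^k,\qquad b\mapsto W^{k-1}b^k.
\]
Its matrix is positive, and the row vectors $(1,1)$ and $(-1,1)$ satisfy the following. The vector $(-1,1)$ is fixed, and the sum of the two entries of any row vector, such as $(1,1)$, is multiplied by $2mk$. In particular the matrix is invertible. All images start with $a$ and end with $b$, so every directive sequence gives an aperiodic shift, as in Example~\ref{ex:brun1}. The numbers $Q_n=(h_n(a)+h_n(b))/2$ are powers of two, with $Q_{n+1}=2mkQ_n$ when $\sigma_n=\sigma_{m,k}$.

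For $l\ge1$, define
\[
J_l=2^{2\cdot l!},\qquad k_1=2,\qquad m_l=2^lk_lJ_{l+1},\qquad k_{l+1}=(2m_lk_l)^{J_l}.
\]
Let $\sigma_n=\sigma_{m_{\omega_n},k_{\omega_n}}$, where the $\omega_n$ are independent and $\PP(\omega_n\ge l)=2^{1-l!}$. By induction, $\log\log(m_{l+1}k_{l+1})=O(l!)$, so all moments of $\log N_{\omega_0}$ are finite.

In this proof, $n_l$ denotes the first $n$ with $\omega_n\ge l$. By the Borel--Cantelli lemma, almost surely there is $l_0$ such that $\omega_{n_l}=l$ and $n_l<J_l$ for all $l\ge l_0$. For these $l$, we have $n_l<n_{l+1}$, and $Q_{n_l+1}$ divides $k_{l+1}$.

\smallskip
{\bf The eigenvalue.} We construct $t_l$ and $\psi_l$ in $Q_{n_l+1}^{-1}\Z$, with $0<\psi_l\le1$, such that
\begin{equation}\label{eq:psi}
t_lh_n\equiv(-\psi_l,\psi_l)\pmod{\Z^2}\quad\text{for all }n>n_l.
\end{equation}
Start with $t_{l_0}=0$ and $\psi_{l_0}=1$. Given $t_l$ and $\psi_l$, write $n=n_{l+1}$, $m=m_{l+1}$ and $k=k_{l+1}$, and put
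\[
y=\frac{\psi_l}{2m},\qquad\alpha=\frac{h_n(b)}{Q_n}\in(0,2),\qquad t_{l+1}=t_l+\frac y{Q_n},\qquad\psi_{l+1}=\alpha y.
\]
Since $k\psi_l$ is an integer, $t_{l+1}-t_l=k\psi_l/Q_{n+1}$ belongs to $Q_{n+1}^{-1}\Z$. Modulo $1$, we have
\begin{equation}\label{eq:phases}
t_{l+1}h_n(b)\equiv\psi_l+\alpha y,\qquad t_{l+1}h_n(ab)\equiv2y,\qquad t_{l+1}h_n(W)\equiv-\alpha y,\qquad t_{l+1}h_n(b^k)\equiv k\alpha y.
\end{equation}
Hence $t_{l+1}h_{n+1}\equiv(-\psi_{l+1},\psi_{l+1})$. This vector is fixed by all later matrices, and the congruence shows that $\psi_{l+1}\in Q_{n+1}^{-1}\Z$. The construction is complete. We have $\psi_{l+1}\le\psi_l/m_{l+1}$, and $t=\lim t_l$ satisfies
\begin{equation}\label{eq:tail}
0<t-t_l\le\frac{\psi_l}{m_{l+1}Q_{n_{l+1}}}.
\end{equation}

\smallskip
{\bf The number $t$ is a measurable eigenvalue.} Define $f_n=jt$ on $T^jB_n(c)$, for $c\in\{a,b\}$ and $0\le j<h_n(c)$. Then $f_{n+1}-f_n=th_n(P)$, where $P$ is the prefix of $\sigma_n(c)$ that records the position of the point in its tower of level $n+1$. We show that $\sum_n\int\|f_{n+1}-f_n\|\,d\mu<\infty$. Let $l>l_0$, so that $\psi_l\le1/m_l$.

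If $n_l<n<n_{l+1}$, then $\omega_n\le l$, so the numbers of letters $a$ and $b$ in $P$ differ by at most $2k_l$. By \eqref{eq:psi},
\[
\|th_n(P)\|\le2k_l\psi_l+2Q_{n+1}(t-t_l).
\]
By \eqref{eq:tail}, the sum over these $n$ is at most $2J_{l+1}k_l/m_l+4/m_{l+1}=O(2^{-l})$.

Now let $n=n_{l+1}$, with $m,k,y$ as above. If $P$ is a prefix of $W^{k+1}$, then it has the form $W^j(ab)^i$ or $W^j(ab)^ia$, with $j\le k+1$ and $i<m$. Since $m\ge k+2$, the relations \eqref{eq:phases} give $\|t_{l+1}h_n(P)\|\le3\psi_l$. Also $(t-t_{l+1})h_n(P)\le2/m_{l+2}$ by \eqref{eq:tail}. The remaining points lie over the suffix $b^k$, and they fill a proportion at most $2/(m-1)$ of each tower. So this value of $n$ also contributes $O(2^{-l})$.

Thus $f_n$ converges almost everywhere in $\R/\Z$ to a function $f$. Since $f_n\circ T=f_n+t$ outside a set whose measure tends to $0$, we have $f\circ T=f+t$.

\smallskip
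{\bf The eigenvalue $t$ is not continuous.} All images start with the same letter and end with the same letter, so the diameter of $B_n(b)$ tends to $0$. For $n=n_{l+1}$, the word $b^k$ occurs in $X^{(n)}$. A continuous eigenfunction would therefore force $\max_{j<k}\|jth_n(b)\|$ to tend to $0$ with $l$. But by \eqref{eq:phases} and \eqref{eq:tail}, $th_n(b)$ is congruent to a number in $[\psi_l,2\psi_l]$. Since $\psi_l\to0$ and $k\psi_l\ge1$, this maximum is at least $1/4$ for large $l$. This proves (i).

\smallskip
{\bf Proof of (ii).} Consider the following substitutions on $\{a,b,c\}$, each given by the images of $a$, $b$ and $c$:
\[
\zeta_1=(aba,\,b,\,c),\qquad\zeta_2=(a,\,bc,\,a),\qquad\zeta_3=(a,\,bb,\,cac),\qquad\zeta_4=(caab,\,cb,\,cb).
\]
For $m=2^i$ and $k=2^j$, put $\tilde\sigma_{m,k}=\zeta_1^{i}\circ\zeta_2\circ\zeta_3^{j-1}\circ\zeta_4$. Its matrix is positive, and $\tilde\sigma_{m,k}(b)=\tilde\sigma_{m,k}(c)$. If $\iota$ is the coding that replaces $c$ by $b$, then a direct computation gives $\iota\circ\tilde\sigma_{m,k}=\sigma_{m,k}\circ\iota$.

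Hence $\iota$ maps the shift generated by $(\tilde\sigma_{m_{\omega_n},k_{\omega_n}})_n$ onto $X_\omega$. It is a conjugacy, because the preimage of a point can be read from its unique desubstitution by $\sigma_0$. The number of factors $\zeta_1,\dots,\zeta_4$ in $\tilde\sigma_{m,k}$ is $1+\log_2(mk)$, which has finite mean. The Kakutani tower over the Bernoulli shift with this height function therefore gives an ergodic measure on $\{\zeta_1,\dots,\zeta_4\}^{\mathbb N}$. The base of this tower has positive measure, and part (i) applies to it.
\end{proof}

\begin{remark}
The system in (i) has $\theta_2=0$, and so it is resonant. No positive power of $N_{\omega_0}$ is integrable in this example. We do not know whether the non-resonance assumption in Theorem~\ref{thm:infinite} can be dropped when some positive power of $N_{\omega_0}$ is integrable.
\end{remark}

\begin{thebibliography}{AAFHS26}

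\bibitem[ACF24]{ACF} F. Arana-Herrera, J. Chaika and G. Forni, \emph{Weak mixing in rational billiards}, arXiv:2410.11117.

\bibitem[Arn98]{Arnold} L. Arnold, \emph{Random dynamical systems}, Springer, 1998.

\bibitem[AAFHS26]{AAFHS} M. Artigiani, A. Avila, S. Ferenczi, P. Hubert and A. Skripchenko, \emph{Typical weak mixing and exceptional spectral properties for interval translation mappings}, arXiv:2603.19401.

\bibitem[AF07]{AF} A. Avila and G. Forni, \emph{Weak mixing for interval exchange transformations and translation flows}, Ann. of Math. \textbf{165} (2007), 637--664.

\bibitem[BCE26]{BCE} V. Berth\'e, P. Cecchi Bernales and B. Espinoza, \emph{Continuous eigenvalues of minimal subshifts via $S$-adic representations and coboundaries}, arXiv:2602.04833.

\bibitem[BCY22]{BCY} V. Berth\'e, P. Cecchi Bernales and R. Yassawi, \emph{Coboundaries and eigenvalues of finitary $S$-adic systems}, arXiv:2202.07270.

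\bibitem[BD14]{BD} V. Berth\'e and V. Delecroix, \emph{Beyond substitutive dynamical systems: $S$-adic expansions}, RIMS K\^oky\^uroku Bessatsu \textbf{B46} (2014), 81--123.

\bibitem[BST21]{BST21} V. Berth\'e, W. Steiner and J. M. Thuswaldner, \emph{On the second Lyapunov exponent of some multidimensional continued fraction algorithms}, Math. Comp. \textbf{90} (2021), 883--905.

\bibitem[BST23]{BST23} V. Berth\'e, W. Steiner and J. M. Thuswaldner, \emph{Multidimensional continued fractions and symbolic codings of toral translations}, J. Eur. Math. Soc. \textbf{25} (2023), 4997--5057.

\bibitem[BSTY19]{BSTY} V. Berth\'e, W. Steiner, J. M. Thuswaldner and R. Yassawi, \emph{Recognizability for sequences of morphisms}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 2896--2931.

\bibitem[BDM05]{BDM} X. Bressaud, F. Durand and A. Maass, \emph{Necessary and sufficient conditions to be an eigenvalue for linearly recurrent dynamical Cantor systems}, J. London Math. Soc. \textbf{72} (2005), 799--816.

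\bibitem[CDHM03]{CDHM} M. I. Cortez, F. Durand, B. Host and A. Maass, \emph{Continuous and measurable eigenfunctions of linearly recurrent dynamical Cantor systems}, J. London Math. Soc. \textbf{67} (2003), 790--804.

\bibitem[DFM19]{DFM} F. Durand, A. Frank and A. Maass, \emph{Eigenvalues of minimal Cantor systems}, J. Eur. Math. Soc. \textbf{21} (2019), 727--775.

\bibitem[FMN96]{FMN} S. Ferenczi, C. Mauduit and A. Nogueira, \emph{Substitution dynamical systems: algebraic characterization of eigenvalues}, Ann. Sci. \'Ecole Norm. Sup. \textbf{29} (1996), 519--533.

\bibitem[FK83]{FK} H. Furstenberg and Y. Kifer, \emph{Random matrix products and measures on projective spaces}, Israel J. Math. \textbf{46} (1983), 12--32.

\bibitem[GP06]{GP} M. Guenais and F. Parreau, \emph{Valeurs propres de transformations li\'ees aux rotations irrationnelles par des fonctions en escalier}, preprint, 2006.

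\bibitem[Hos86]{Host} B. Host, \emph{Valeurs propres des syst\`emes dynamiques d\'efinis par des substitutions de longueur variable}, Ergodic Theory Dynam. Systems \textbf{6} (1986), 529--540.

\bibitem[KW56]{KW} J. Kiefer and J. Wolfowitz, \emph{On the characteristics of the general queueing process, with applications to random walk}, Ann. Math. Statist. \textbf{27} (1956), 147--161.

\bibitem[Mer24]{Mercat} P. Mercat, \emph{Coboundaries and eigenvalues of morphic subshifts}, arXiv:2404.13656.

\bibitem[Sch00]{Schweiger} F. Schweiger, \emph{Multidimensional continued fractions}, Oxford University Press, 2000.

\bibitem[Sol24]{Sol} B. Solomyak, \emph{A note on spectral properties of random $S$-adic systems}, with an appendix by P. Hubert and C. Matheus, arXiv:2403.08884.

\bibitem[Vee84]{Veech} W. A. Veech, \emph{The metric theory of interval exchange transformations I. Generic spectral properties}, Amer. J. Math. \textbf{106} (1984), 1331--1359.

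\end{thebibliography}

\end{document}
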